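\documentclass[12pt]{amsart}
\usepackage{geometry,enumitem,amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\1}{\mathbf{1}}

\title{The Monge Problem for Optimal Skorokhod Embeddings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study when a cost minimizing Skorokhod embedding in general dimensions is the hitting time of a space-time barrier, without assuming that the cost is monotone in time. For marginals with bounded densities, we show that the stopping measure of any embedding is a limit of those of barrier embeddings with exactly the same marginals. We deduce that for Lagrangian and mean field costs, after a generic continuous perturbation of the terminal cost, the optimal embedding is unique and is a hitting time. Analytic costs behave in the opposite way: an analytic Lagrangian has a unique optimizer for all marginals if and only if it is monotone and not stationary in time, so that only the embeddings of Root and Rost occur. We also obtain non-randomized optimizers without any perturbation, and uniqueness of the optimal flow for a class of Lagrangians whose monotonicity switches along an arbitrary surface.
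\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

Given probability measures $\mu$ and $\nu$ on a bounded open convex set $O\subset\R^d$, let $B_t$ be Brownian motion with $B_0\sim\mu$, and let $\T(\mu,\nu)$ be the set of possibly randomized stopping times $\tau$, not exceeding the exit time $\tau_O$, such that $B_\tau\sim\nu$. Such embeddings exist when $\mu$ and $\nu$ are in subharmonic order, written $\mu\prec\nu$. The two classical ones, due to Root \cite{Root} and Rost \cite{Rost}, stop the path when $(t,B_t)$ enters a fixed subset of space-time. Beiglb\"ock, Cox and Huesmann \cite{BCH} explained this structure through the analogy with mass transport. Ghoussoub, Kim and Palmer \cite{GKP} then treated by PDE methods, in all dimensions, the problem
\begin{equation}\label{eq:P0}
\mathcal P_0(\mu,\nu):=\inf\Big\{\E\Big[\int_0^\tau L(t,B_t)\,dt\Big];\ \tau\in\T(\mu,\nu)\Big\}.
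\end{equation}

A minimizer exists by compactness. The question put forward in \cite{GKP} is to decide when it is non-randomized, when it is unique, and when it is a hitting time. It is shown there that all three properties hold if $L$ is strictly increasing, or strictly decreasing, in time. The other results that we know of also rest on a special structure of the cost. This is the case for the cave embeddings of \cite{BCH,BNS,CK}, and for costs $c(B_0,B_\tau)$ under the stochastic twist condition of \cite{GKP2}. None of them applies to the oscillating Lagrangian simulated in \cite{GKP}, or to the mean field costs proposed there. The purpose of this paper is to address the question for general costs.

We call $\tau$ \emph{natural} if it is a stopping time of the Brownian filtration. We call it a \emph{barrier time} if there is a Borel set $R\subset\R^+\times\R^d$ such that, almost surely,
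\[
\tau=\min\{t\ge0;\ (t,B_t)\in R\}.
\]
Barrier times use neither randomization nor memory. They play the role of Monge maps, and the elements of $\T(\mu,\nu)$ play that of Kantorovich plans.

\subsection{Barriers for general costs}
Following \cite{GKP}, we associate to $\tau$ its \emph{stopping measure} $\rho$, the law of $(\tau,B_\tau)$, and the density $\eta(t,\cdot)$ of $B_t$ on the event $\{\tau>t\}$. The measure $\rho$ determines $\eta$. We shall use the following assumptions on the marginals:
\begin{enumerate}[label=\textbf{(S\arabic*)}]\setcounter{enumi}{-1}
\item\label{S0} $\mu$ and $\nu$ have compact support in $O$, and $\mu\prec\nu$.
\item\label{S1} $\mu$ and $\nu$ have bounded densities.
\item\label{S2} $\mu$ has a bounded density, and the supports of $\mu$ and $\nu$ are disjoint.
\end{enumerate}
The cost is subject only to the following:
\begin{enumerate}[label=\textbf{(H\arabic*)}]\setcounter{enumi}{-1}
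\item\label{H0} The cost of $\tau$ is $\mathcal F(\rho)$, where $\mathcal F$ is weakly continuous on the set of stopping measures of elements of $\T(\mu,\nu)$.
\end{enumerate}
This covers \eqref{eq:P0} whenever $L$ is continuous and $|L|\le Ce^{\gamma t}$, with $\gamma$ below the principal Dirichlet eigenvalue of $-\frac12\Delta$ in $O$. Under \ref{S1} it also covers mean field terms $\iint F(t,x,\eta)\,dt\,dx$, with $F$ continuous and $|F|\le C\eta$. No convexity is required. Here is our main result.

\begin{theorem}\label{thm:main}
Suppose {\normalfont\ref{S0}}, {\normalfont\ref{S1}} and {\normalfont\ref{H0}}, in any dimension $d\ge1$. Then,
\begin{enumerate}
\item For every $\tau\in\T(\mu,\nu)$ there are barrier times $\tau_n\in\T(\mu,\nu)$ such that $\rho_n\to\rho$ weakly and $\eta_n\to\eta$ in $L^1$. In particular, the infimum of $\mathcal F$ over barrier times equals its minimum over $\T(\mu,\nu)$.
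\item For every $c$ in a dense $G_\delta$ subset of $C_0(\R^+\times\overline O)$, the cost
\[
\mathcal F(\rho)+\E\big[c(\tau,B_\tau)\big]
\]
has exactly one minimizer in $\T(\mu,\nu)$, and this minimizer is a barrier time.
\end{enumerate}
\end{theorem}

Item (1) is the counterpart of the equality between the Monge and Kantorovich values in mass transport \cite{Amb,Pra}. For $d=1$ and $\mu=\delta_0$, Beiglb\"ock, Nutz and Stebegg \cite{BNS} proved that natural embeddings are dense, by using the beginning of the path as a random device. A barrier time has no access to such a device.

There is also an apparent obstruction. A horizontal piece $\{t\}\times K$ of a barrier absorbs the whole density $\eta(t,x)$, which the target constraint forbids wherever $\eta>\nu$. A similar threshold governs nucleation in the supercooled Stefan problem \cite{EKM}. We get around it with what we call a \emph{sieve}. This is a barrier made of infinitely many horizontal pieces, each lying in the shadow of earlier ones, so that every site absorbs as little as we wish. Sieves exist because of a logarithmic divergence of the heat potential, reminiscent of Besicovitch sets.

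\subsection{Analytic Lagrangians}
For a given cost the infimum over barrier times need not be attained; see Section~\ref{sec:example}. Our second result shows that, among analytic Lagrangians, monotonicity in time is necessary for uniqueness.

\begin{theorem}\label{thm:analytic}
Let $L$ be bounded and continuous on $\R^+\times\overline O$, and real analytic on $(0,\infty)\times O$. The following are equivalent:
\begin{enumerate}[label=\textup{(\alph*)}]
\item For all $\mu,\nu$ satisfying {\normalfont\ref{S0}} and {\normalfont\ref{S2}}, problem \eqref{eq:P0} has a unique minimizer.
\item For all such $\mu,\nu$, every minimizer is a barrier time.
\item $\partial_tL$ does not change sign and is not identically zero.
\end{enumerate}
\end{theorem}

The implication from (c) to (b) is essentially known \cite{BCH,GKP}. The new part is that (a) implies (c). It applies in particular to a Lagrangian $L(t)$ that first decreases and then increases. This does not conflict with the cave embedding of \cite{BCH}, whose Lagrangian jumps at the switching time.

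\subsection{Natural optimizers and switching Lagrangians}
Two weaker conclusions hold without monotonicity and without perturbing the cost.

\begin{theorem}\label{thm:third}
Suppose {\normalfont\ref{S0}}.
\begin{enumerate}
\item If $\tau\in\T(\mu,\nu)$ is almost surely positive, then some natural stopping time has the same stopping measure. Hence, if $\mu\wedge\nu=0$, every cost satisfying {\normalfont\ref{H0}} has a natural minimizer.
\item Suppose {\normalfont\ref{S1}}, and let $L$ be continuous with the growth stated above. Assume that every $L(\cdot,x)$ is a strictly concave function of $\varphi(t)$, where $\varphi(t)=t$ or $\varphi(t)=e^{\kappa t}$ with $\kappa\neq0$. Then all minimizers of \eqref{eq:P0} have the same $(\eta,\rho)$.
\end{enumerate}
\end{theorem}

An example for (2) is $L=1-(e^{-t}-e^{-t_0(x)})^2$, which switches from increasing to decreasing along an arbitrary continuous surface $t=t_0(x)\ge0$.

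\subsection{Scope and organization}
The perturbation in Theorem~\ref{thm:main} is a continuous terminal cost. We do not know whether it can be taken to be a uniformly small Lagrangian. The targets built for Theorem~\ref{thm:analytic} may charge two spheres, so they need not satisfy \ref{S1}. We do not treat controlled drifts.

Section~\ref{sec:euler} recalls the Eulerian formulation. Sections~\ref{sec:density} and~\ref{sec:generic} prove the two parts of Theorem~\ref{thm:main}, and Section~\ref{sec:analytic} proves Theorem~\ref{thm:analytic}. Section~\ref{sec:last}, which relies only on Section~\ref{sec:euler}, contains the proof of Theorem~\ref{thm:third} and an example.

\section{Eulerian Flows and Their Potentials}\label{sec:euler}

Under \ref{S0}, the set $\T(\mu,\nu)$ is convex, and it is compact and metrizable in the topology of Baxter and Chacon \cite{BC}. The map $\tau\mapsto\rho$ is weakly continuous. If $Z$ is a measurable function of the path, then $\tau\mapsto\PP(\tau\ge Z)$ is upper semicontinuous \cite{JM}. The stopped path stays in the convex hull of the support of $\nu$, and
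\begin{equation}\label{eq:mean}
\E[\tau]=\frac1d\int|x|^2\,d(\nu-\mu)\qquad\text{for all }\tau\in\T(\mu,\nu).
\end{equation}
We write $T_R:=\inf\{t\ge0;\ (t,B_t)\in R\}$. The heat kernel is denoted by $p_t$, with the convention that $p_t=0$ for $t\le0$.

Assume now \ref{S1}, identify measures with their densities, and set $M:=\|\mu\|_\infty$. Then $0\le\eta\le M$, and It\^o's formula gives
\[
\rho+\partial_t\eta=\tfrac12\Delta\eta,\qquad\text{with initial datum }\mu .
\]
Thus $\eta$ is the heat flow of $\mu$ minus the space-time convolution of $\rho$ with $p$. The kernel $p$ is locally integrable, and $\tau\le\tau_O$ controls large times. It follows that weak convergence of $\rho$ implies convergence of $\eta$ in $L^1$. This justifies the mean field examples given after \ref{H0}.

Let $\nu_t\le\nu$ be the density of $B_\tau$ on $\{\tau\le t\}$, and define the \emph{potential}
\[
w(t,x):=\int_t^\infty\eta(r,x)\,dr .
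\]
The function $U:=w(0,\cdot)$ is the compactly supported solution of $\frac12\Delta U=\nu-\mu$, so it does not depend on $\tau$. We have
\begin{equation}\label{eq:w}
\partial_tw=-\eta,\qquad \partial_tw-\tfrac12\Delta w=\nu_t-\nu .
\end{equation}
The right hand sides are bounded. Hence $w$ is continuous, and it lies in the parabolic Sobolev space $W^{1,2}_q$ on bounded time intervals for every $q<\infty$. Since $w(t,\cdot)=U-\int_0^t\eta$, it depends only on $\tau\wedge t$.

We need Root's embedding in the following form.

\begin{proposition}\label{prop:root}
Under {\normalfont\ref{S0}} and {\normalfont\ref{S1}} there is a barrier time $\tau\in\T(\mu,\nu)$ whose potential satisfies $w(\tau,B_\tau)=0$ almost surely. Its density $\eta$ is continuous on $\{w>0,\ t>0\}$.
\end{proposition}

\begin{proof}
Theorem 4.7 of \cite{GKP} and its proof provide a barrier time in $\T(\mu,\nu)$ for a set $R=\{t\ge s(x)\}$; see also \cite{GOZ}. As $\eta=0$ a.e.\ on $R$, for almost every $x$ we have $w(t,x)=0$ for all $t\ge s(x)$. Since $\nu$ has a density, $w=0$ holds $\rho$-a.e. In the open set $\{w>0,\ t>0\}$ the function $\eta$ therefore solves the heat equation.
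\end{proof}

\section{Sieves and the Density of Barriers}\label{sec:density}

\subsection{Construction of a sieve}
We look for a graph over a given set on which the heat potential of Lebesgue measure is large and almost constant.

\begin{lemma}\label{lem:sieve}
Let $K\subset\R^d$ be compact with $|K|>0$, let $I\subset(0,\infty)$ be an open interval, and let $A>0$. There are a Borel set $K'\subset K$ of full measure and a Borel function $s:K'\to I$, taking countably many values, such that
\[
A\le V(x):=\int_{K'}p_{s(x)-s(y)}(x-y)\,dy\le A+3\qquad\text{for all }x\in K'.
\]
\end{lemma}

\begin{proof}
We construct functions $s_n:K\to I$ with finitely many values, and a decreasing sequence of \emph{active} sets $K_n\subset K$. Let $V_n$ be defined from $s_n$ as $V$ is from $s$. We start with $s_0$ constant and $K_0=K$, so that $V_0=0$.

Suppose $s_n$ and $K_n$ are given, with $V_n<A+\frac12$ on $K_n$, and let $\delta>0$. For each value $t$ of $s_n$, split $P:=K_n\cap\{s_n=t\}$ into two Borel sets $P^1$ and $P^2$. Put
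\[
s_{n+1}=t+\delta\ \text{ on }P^1,\qquad s_{n+1}=t+2\delta\ \text{ on }P^2,\qquad s_{n+1}=s_n\ \text{ on }K\setminus K_n .
\]
Let $W(x)$ be the contribution to $V_{n+1}(x)$ of the points $y$ with $s_n(y)=s_n(x)$. The heat kernel is uniformly continuous away from time zero. So for $\delta$ small, whatever the splittings,
\[
|V_{n+1}-V_n-W|\le2^{-n-2}\quad\text{on }K.
\]
The points that contribute to $W(x)$ lie on at most two time slices earlier than $s_{n+1}(x)$. Hence $0\le W\le2$. Moreover $W=0$ off $K_n$, and $W\ge p_\delta*\1_{P^1}$ on $P^2$.

For each $P$ of positive measure we have $\int_Pp_\delta*\1_P>\frac45|P|$ if $\delta$ is small. Fix such a $\delta$, and let $P^1$ and $P^2$ be the traces on $P$ of alternating parallel slabs of equal width. As the width tends to zero, $\int_{P^2}p_\delta*\1_{P^1}$ tends to $\frac14\int_Pp_\delta*\1_P$. We can therefore arrange that
\begin{equation}\label{eq:gain}
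\int_KW\ge\tfrac15|K_n| .
\end{equation}
To complete the step, set $K_{n+1}:=\{x\in K_n;\ V_{n+1}(x)<A+\frac12\}$.

The errors $2^{-n-2}$ add up to $\frac12$. So once a point has become inactive, all the later values of $V_n$ at that point lie in $[A,A+3]$. In particular $V_n\le A+3$ on $K$, and \eqref{eq:gain} gives $\sum_n|K_n|<\infty$. The set $K':=K\setminus\bigcap_nK_n$ thus has full measure, and at each of its points $s_n$ is eventually constant. Call the limit $s$.

We choose the numbers $\delta$ to decrease so fast that the total displacement after step $n$ is less than half the smallest gap between the values of $s_n$. Let $x\notin K_n$. Points with $s_n(y)\ge s(x)$ never contribute to the potential at $x$ again, since times only increase. The other points remain earlier than $s(x)$ by a fixed amount. Dominated convergence gives $V(x)=\lim_mV_m(x)$.
\end{proof}

We call $S:=\{(s(x),x);\ x\in K'\}$ a \emph{sieve} of order $A$ in $I\times K$.

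\begin{lemma}\label{lem:absorb}
Let $S$ be a sieve of order $A$ in $I\times K$, and let $\mu\le M$.
\begin{enumerate}
\item The path $(t,B_t)$ visits $S$ finitely often, and the law of $B_{T_S}$ on $\{T_S<\infty\}$ has density at most $4M/A$.
\item If a stopping time $\tau$ has $\eta(t,\cdot)\ge\eps$ on $K$ for all $t\in I$, then
\[
\PP(T_S<\tau)\ge\frac{\eps^2|K|}{M(2A+7)} .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Let $N$ be the number of visits. Summing over the countably many time slices of $S$, we get
\[
\E[N^2]\le M\int_{K'}(1+2V)\le M(2A+7)|K| .
\]
In particular $N$ is finite. The number of visits strictly before $\tau$ has mean at least $\eps|K|$, so (2) follows from the Cauchy--Schwarz inequality.

For (1), run a Brownian motion backward in time from $(s(x),x)\in S$. Its expected number of further visits to $S$ is $V(x)$. Let $e(x)$ be the probability that there is none. The strong Markov property at the first of these visits gives
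\[
A\le V(x)\le\big(1-e(x)\big)(A+4),
\]
so that $e(x)\le4/A$. By time reversal on each slice, the density of $B_{T_S}$ at $x$ is at most $Me(x)$.
\end{proof}

\subsection{Approximation with exact marginals}
We now prove the first part of Theorem~\ref{thm:main}. We run Root's embedding, insert a sieve whenever it falls behind the given stopping time, and then restart Root's embedding with what is left.

\begin{proof}[Proof of Theorem~\ref{thm:main} (1)]
Let $\eta$, $\nu_t$ and $w$ correspond to the given $\tau$, and fix $\eps\in(0,1)$.

{\bf Step 1:} We construct barrier times $\tau^j\in\T(\mu,\nu)$ and times $0=t_0<t_1<\cdots$. The barrier of $\tau^j$ will contain $j$ sieves, all located before $t_j$, and the following will hold:
\begin{enumerate}[label=\textbf{\roman*)}]
\item After time $t_j$, $\tau^j$ is the embedding of Proposition~\ref{prop:root} between the surviving mass and the remaining target.
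\item Almost surely, $\tau^j$ stops either on one of the sieves or at a point where $w^j\le M\eps$.
\item For each $t$, the mass stopped on the sieves up to time $t$ has density at most $\nu_t$.
\end{enumerate}
We take for $\tau^0$ the embedding of Proposition~\ref{prop:root}. Given $\tau^j$, call a time $t>t_j$ \emph{bad} if the set
\[
Z_t:=\big\{x;\ w^j(t,x)>0,\ \ \eta^j(t,x)>\eps,\ \ \nu^j_t(x)<\nu_t(x)-\eps\big\}
\]
has measure greater than $\eps$. If there is no bad time, the construction ends.

Otherwise, choose a bad time $t$ within $\eps2^{-j}$ of the infimum of the bad times, and a compact set $K\subset Z_t$ with $|K|>\eps$. By continuity there is $t_{j+1}\in(t,t+\eps2^{-j})$ such that $w^j>0$ and $\eta^j>\eps$ on $[t,t_{j+1}]\times K$. In particular $\tau^j$ does not stop in this set. Let $S$ be a sieve of order $A=4M/\eps$ in $(t,t_{j+1})\times K$, and put $\sigma:=\tau^j\wedge T_S$.

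Consider the density of $B_\sigma$ on $\{\sigma\le t_{j+1}\}$. On $K$ it is at most $\nu^j_t+\eps\le\nu_t$, by Lemma~\ref{lem:absorb}. Off $K$ it is at most $\nu^j_{t_{j+1}}$. Subtracting it from $\nu$ therefore leaves a bounded density $\beta\ge0$. Let $\alpha\le M$ be the density of $B_{t_{j+1}}$ on $\{\sigma>t_{j+1}\}$. Then $\beta-\alpha=\frac12\Delta U'$, where $U'$ is $U$ minus the occupation density of $\sigma\wedge t_{j+1}$. Since $\sigma\le\tau^j$, we have $0\le U'\le U$, and so $\alpha\prec\beta$.

Define $\tau^{j+1}$ by following $\sigma$ up to time $t_{j+1}$, and then Proposition~\ref{prop:root} for the pair $(\alpha,\beta)$, suitably normalized. This is a barrier time in $\T(\mu,\nu)$, and it satisfies \textbf{i)} and \textbf{iii)}. Since $w^{j+1}=w^j$ up to time $t$, property \textbf{ii)} needs checking only for stops off $S$ at a point $(r,x)$ with $t<r\le t_{j+1}$. There $w^j(r,x)=0$, so
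\[
w^{j+1}(r,x)\le w^{j+1}(t,x)=w^j(t,x)\le M(r-t)\le M\eps .
\]

By Lemma~\ref{lem:absorb}, each sieve stops a mass of at least $\eps^3/(M(2A+7))$, and later steps do not alter it. The construction thus ends after finitely many steps, with a barrier time $\tau'$. We denote its data by $\eta'$, $\nu'_t$ and $w'$.

{\bf Step 2:} We show that $w'\le w+M\eps$. By \eqref{eq:w},
\[
(\partial_t-\tfrac12\Delta)(w'-w)=\nu'_t-\nu_t,\qquad (w'-w)(0,\cdot)=0 .
\]
Suppose $w'(t,x)>M\eps$. As $w'$ is nonincreasing in time, \textbf{ii)} shows that all the mass stopped at $x$ up to time $t$ was stopped on sieves. By \textbf{iii)}, $\nu'_t\le\nu_t$ a.e.\ on $\{w'-w>M\eps\}$. The claim follows from the maximum principle.

{\bf Step 3:} For the opposite bound, fix $T>0$ and let $v:=w-w'-2\eps t$ on $(0,T)\times O$. Then $v\le0$ on the parabolic boundary, and
\[
\partial_tv=\eta'-\eta-2\eps,\qquad \partial_tv-\tfrac12\Delta v=\nu_t-\nu'_t-2\eps .
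\]
Let $\Gamma$ be the set where $\partial_tv\ge0$ and $\nabla^2v\le0$. The parabolic Aleksandrov--Bakelman--Pucci inequality \cite{Tso} states that
\[
\sup v\le C\,\big\|\partial_tv-\tfrac12\Delta v\big\|_{L^{d+1}(\Gamma)} .
\]
At almost every point of $\Gamma$ we have $\eta'\ge2\eps$, hence $w'>0$, and also $\nu_t-\nu'_t\ge2\eps$. Now $\tau'$ agrees with $\tau^j$ until the bad time chosen at step $j$. So, outside time intervals of total length at most $4\eps$, almost every time slice of $\Gamma$ has measure at most $\eps$. It follows that $|\Gamma|\le(4|O|+T)\eps$, and
\[
w-w'\le2\eps T+C_T\,\eps^{1/(d+1)}\quad\text{on }[0,T]\times O .
\]

As $\eps\to0$, we get $w'\to w$ locally uniformly. By \eqref{eq:w}, $\nu'_t\to\nu_t$ as distributions in $(t,x)$. The stopping measures are tight by \eqref{eq:mean}, so $\rho'\to\rho$ weakly. The convergence of $\eta'$ follows as in Section~\ref{sec:euler}.
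\end{proof}

\section{Generic Optimizers Are Hitting Times}\label{sec:generic}

We first give a criterion for being a barrier time that consists of countably many open conditions. Let $\mathcal G_n$ be the set of $\tau\in\T(\mu,\nu)$ for which there is a bounded relatively open set $V\subset\R^+\times\overline O$ with
\[
\rho(V)>1-2^{-n}\qquad\text{and}\qquad\PP\big(\tau\ge T_{\overline V}+2^{-n}\big)<2^{-n}.
\]
By the semicontinuity properties in Section~\ref{sec:euler}, each $\mathcal G_n$ is open.

\begin{lemma}\label{lem:G}
\begin{enumerate}
\item Every element of $\bigcap_n\mathcal G_n$ is a barrier time.
\item For each $n$, the following holds for all small enough $\eps>0$. Let $\sigma\in\T(\mu,\nu)$ be a barrier time for $R$, and let $Q\subset R$ be compact with $\PP((\sigma,B_\sigma)\in Q)\ge1-\eps$. Then every $\tau\in\T(\mu,\nu)$ with $\rho(Q)\ge1-2\eps$ belongs to $\mathcal G_n$.
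\end{enumerate}
\end{lemma}

\begin{proof}
For (1), let $V_n$ be the sets in the definition and put $R:=\liminf_nV_n$. By the Borel--Cantelli lemma, $(\tau,B_\tau)\in R$ almost surely. For the same reason, almost surely and for all large $n$, the path does not meet $V_n$ before $\tau-2^{-n}$. So it does not meet $R$ before $\tau$.

For (2), note that $\tau\ge\sigma$ whenever $(\tau,B_\tau)\in Q$. The two times have the same mean by \eqref{eq:mean}, so
\[
\E\big[(\tau-\sigma)^+\big]=\E\big[(\sigma-\tau)^+\big]\le\big(2\eps\,\E[\tau_O^2]\big)^{1/2}.
\]
Also, $T_Q=\sigma$ with probability at least $1-\eps$. Therefore
\[
\PP(\tau\ge T_Q+2^{-n})\le\eps+C2^n\sqrt\eps<2^{-n}
\]
if $\eps$ is small. As a neighborhood $V$ shrinks to $Q$, the time $T_{\overline V}$ increases to $T_Q$. A small enough neighborhood thus meets both requirements.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} (2)]
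For $c\in C_0(\R^+\times\overline O)$, let $m(c)$ be the minimum of $\mathcal F(\rho)+\int c\,d\rho$ over $\T(\mu,\nu)$, and let $\mathcal O(c)$ be the set of minimizers. The correspondence $\mathcal O$ has closed graph and takes values in a compact space. Hence
\[
\mathcal C_n:=\{c;\ \mathcal O(c)\subset\mathcal G_n\}
\]
is open.

To see that $\mathcal C_n$ is dense, fix $c$ and a small $\eps>0$. By the first part of the theorem there is a barrier time $\sigma\in\T(\mu,\nu)$ with cost at most $m(c)+\eps^2$. Choose $Q$ as in Lemma~\ref{lem:G}, and continuous compactly supported functions $\phi_k\le1$ decreasing to $\1_Q$. Let $\tau_k\in\mathcal O(c-\eps\phi_k)$. Comparing $\tau_k$ with $\sigma$ gives
\[
m(c)-\eps\int\phi_k\,d\rho_k\le m(c)+\eps^2-\eps(1-\eps),
\]
that is, $\int\phi_k\,d\rho_k\ge1-2\eps$. Any limit point of such a sequence has $\rho(Q)\ge1-2\eps$, and so lies in the open set $\mathcal G_n$. Thus $c-\eps\phi_k\in\mathcal C_n$ for large $k$.

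By Baire's theorem and Lemma~\ref{lem:G}, all minimizers are barrier times when $c$ lies in a dense $G_\delta$ set.

For uniqueness we use an argument familiar from Ma\~n\'e's work \cite{Mane}. The function $m$ is concave and Lipschitz on a separable Banach space. By Mazur's theorem \cite{Phelps} it is G\^ateaux differentiable on a dense $G_\delta$ set. The stopping measure of any minimizer is a supergradient of $m$, so it is unique on that set. Finally, if $\tau$ is a barrier time for $R$ and $\tau'$ has the same stopping measure, then $\tau'$ stops in $R$. Hence $\tau'\ge\tau$, and $\tau'=\tau$ by \eqref{eq:mean}.
\end{proof}

\section{Necessity of Monotonicity for Analytic Lagrangians}\label{sec:analytic}

This section is devoted to Theorem~\ref{thm:analytic}. That (b) implies (a) is the usual convexity argument: a fair mixture of two distinct minimizers is a minimizer that is not natural.

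\subsection{The monotone case}
We recall why (c) implies (b), since $\nu$ need not have a density here. Under (c), $L(\cdot,x)$ is strictly monotone for almost every $x$. Let $\tau$ be optimal. In the increasing case, the monotonicity principle of \cite[Theorem 1.3 and Section 7]{BCH} yields a Borel function $s\ge0$ such that, almost surely, $\tau\ge s(B_\tau)$ and $t\le s(B_t)$ for all $t<\tau$. In the decreasing case it yields the reversed inequalities.

We conclude by a time shift, in the manner of Chacon \cite{Chacon}, using that $\mu*p_h\to\mu$ in total variation as $h\to0$. In the increasing case let $\tau^h:=\inf\{t;\ t\ge s(B_t)+h\}$. Then $\tau^h-h$ has the law of $\tau^0$ for the initial distribution $\mu*p_h$. In the decreasing case $\tau>0$ by \ref{S2}, and we let $\tau^h:=\inf\{t>0;\ t\le s(B_t)-h\}$. For the initial distribution $\mu*p_h$, this time has the law of $\inf\{t>h;\ t\le s(B_t)\}-h$, which tends to $\tau^0$. In both cases $\tau^0\le\tau\le\tau^h$ and $\tau^h\to\tau^0$ in law. So $\tau=\tau^0$, and it is a barrier time.

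\subsection{Construction of a randomized optimizer}
Suppose that (c) fails. By Theorem~\ref{thm:third} (1), it suffices to find marginals satisfying \ref{S0} and \ref{S2} with a minimizer that is not natural. If $\partial_tL\equiv0$, all embeddings have the same cost, and we may take the exit time from a ball of random radius. We assume from now on that $\partial_tL$ takes both signs.

We shall build an optimal stopping problem whose value function has an interior minimum in time, over a whole ball of sites. At such a minimum it will be optimal both to stop and to continue. For a constant $g$ and an open set $Q\subset O$, put
\[
J_Q(t,x):=\E^{t,x}\Big[\int_t^{\tau_Q}\big(g-L(r,B_r)\big)\,dr\Big],
\]
where $\E^{t,x}$ refers to Brownian motion with $B_t=x$. For a ball $D$, let $\Phi(t,y)$ be the inner normal derivative of $J_D(t,\cdot)$ at $y\in\partial D$.

\begin{lemma}\label{lem:point}
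There are a ball $D$ with $\overline D\subset O$, a point $x_*\in\partial D$, a time $t_*>0$ and a constant $g$ such that $\Phi=0$ and $\partial_t\Phi\,\partial_tL>0$ at $(t_*,x_*)$.
\end{lemma}

\begin{proof}
Outside a closed set of dimension at most $d-1$, the zero set of $\partial_tL$ is an analytic hypersurface on which the order of vanishing is locally constant. The exceptional set does not disconnect space-time. So there is a point $(t_0,x_0)$ near which $\partial_tL=a\,q^k$, with $k$ odd, $a\neq0$, $q(t_0,x_0)=0$ and $dq\neq0$. After moving the point, we may assume that either $\nabla q(t_0,x_0)\neq0$ or $q=t-t_0$.

Let $D_1$ be a unit ball with $0\in\partial D_1$. In the first case we take its inner normal at $0$ along $\nabla q(t_0,x_0)$. Let $D:=x_0+rD_1$. Cutting off $L$ smoothly shortly after $t_0$ changes $\partial_t\Phi(t_0,x_0)$ by $O(e^{-c/r^2})$. After this cutoff, $-\partial_t\Phi$ is the inner normal derivative of $\E^{t,x}\int_t^{\tau_D}\partial_tL$.

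Let $j=k$ in the first case and $j=2k$ in the second. As $r\to0$, the functions $r^{-j}\partial_tL(t_0+r^2t,x_0+rx)$ are bounded by $C(1+t)^k$ on $(0,\infty)\times D_1$. They converge there to a nonzero multiple of $(\nabla q(t_0,x_0)\cdot x)^k$ or of $t^k$, and both have a strict sign. By Hopf's lemma, $\partial_t\Phi(t_0,x_0)\neq0$ for small $r$.

This sign persists under small translations of $(t_0,x_0)$ together with $D$, while $\partial_tL$ takes both signs nearby. We pick $(t_*,x_*)$ where the two signs agree. Finally, $\partial_t\Phi$ does not depend on $g$, and $\Phi$ is a nonconstant affine function of $g$. So we can make $\Phi(t_*,x_*)$ vanish.
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{thm:analytic}]
By Lemma~\ref{lem:point} there are times $t_1,t_2,t_3$ near $t_*$, with $t_2$ strictly between $t_1$ and $t_3$, such that
\begin{equation}\label{eq:times}
\Phi(t_1,x_*)>0>\Phi(t_2,x_*),\qquad L(t_2,x_*)>L(t_3,x_*).
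\end{equation}
Let $I$ be the open interval with endpoints $t_1$ and $t_3$. We may assume that $\partial_tL(\cdot,x_*)\neq0$ on $\overline I$.

Let $h$ be the signed distance to $\partial D$, positive inside. For small $\ell>0$ consider the ball $G:=\{h>-\ell\}$ and the shell $Y:=\{-\ell<h<0\}$. Let $E\subset Y$ be the closed ball of radius $\ell/8$ whose center lies on the outer normal at $x_*$, at distance $\ell/2$. The mean exit time $m(x)$ from $Y$ is at most $\ell^2/2$, and it is comparable to $\ell^2$ on $E$. Put $\Lambda:=\sup|g-L|$.

For $\chi\in C(E)$ with $|\chi|\le\Lambda\ell^2$, define
\[
J^\chi(t,x):=\sup_\tau\E^{t,x}\Big[(\chi\1_E)(B_\tau)+\int_t^\tau\big(g-L(r,B_r)\big)\,dr\Big].
\]
The supremum is over stopping times $t\le\tau\le\tau_G$ that stop on $\partial G\cup\partial D$, or on $E$ at a time outside $I$. It is attained, because the allowed set is closed and the reward is continuous on it. All estimates below are uniform in $\chi$. Directly from the definition,
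\begin{equation}\label{eq:rough}
\max\{J_G,J_Y\}\le J^\chi\le C\ell\ \text{ on }\overline Y,\qquad J^\chi\le J_D+C\ell\ \text{ on }D .
\end{equation}

{\bf Step 1:} We claim that, for small $\ell$, $J^\chi(t_0,y)=0$ for all $(t_0,y)\in I\times\partial D$ in a fixed neighborhood of $(t_2,x_*)$. Consider the cylinder
\[
\mathcal Z:=\{t_0\le t\le t_0+\delta^2,\ |x-y|\le\delta,\ x\in\overline G\}.
\]
By \eqref{eq:times} there is $c>0$ such that, for small $\delta$, $J_D\le-3ch$ on the part of $\mathcal Z$ over $D$. Let
\[
\Psi:=|x-y|^2+(t-t_0)-Ah^2-2ch^++ch^- .
\]
The kink of $\Psi$ on $\partial D$ is concave. So we can fix $A$, independently of $\delta$ and $\ell$, such that $\partial_t\Psi+\frac12\Delta\Psi\le-\Lambda$ in $\mathcal Z$. We then fix $\delta\le c/A$ small enough that the times in $\mathcal Z$ belong to $I$.

Within $\mathcal Z$ we have $\Psi\ge0$ on $\partial D\cup\partial G$, the only places where stopping is allowed. On the lateral and top boundary of $\mathcal Z$ we have $\Psi\ge\delta^2-3ch^+$, which exceeds $J^\chi$ for small $\ell$ by \eqref{eq:rough}. Dynamic programming gives $J^\chi(t_0,y)\le\Psi(t_0,y)=0$, and the reverse inequality is trivial.

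{\bf Step 2:} A path started in $\{t_2\}\times E$ leaves the neighborhood of Step 1 before it leaves $Y$ with probability $O(e^{-c/\ell})$. Hence, for $x\in E$,
\[
J^\chi(t_2,x)=\big(g-L(t_2,x_*)\big)m(x)+o(\ell^2).
\]
On the other hand, \eqref{eq:rough} and the $C^{1,\alpha}$ estimate for $J_G$ up to the boundary give
\begin{align*}
J^\chi(t_3,x)&\ge J_Y(t_3,x)=\big(g-L(t_3,x_*)\big)m(x)+o(\ell^2),\\
J^\chi(t_1,x)&\ge J_G(t_1,x)=\big(\Phi(t_1,x_*)+o(1)\big)\big(\ell+h(x)\big).
\end{align*}
Fix $\ell$ small. By \eqref{eq:times} and the continuity of $J_Y$ and $J_G$, the infimum
\[
(\mathcal M\chi)(x):=\inf_{t\in I}J^\chi(t,x),\qquad x\in E,
\]
may be restricted to a compact subinterval $I'\subset I$ that does not depend on $x$ or $\chi$. Moreover $|\mathcal M\chi|\le\Lambda\ell^2$.

No stopping is allowed in $I\times Y$, so there
\begin{equation}\label{eq:J}
\partial_tJ^\chi+\tfrac12\Delta J^\chi=L-g .
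\end{equation}
By interior estimates $\mathcal M$ has relatively compact range, and it is clearly $1$-Lipschitz. Schauder's theorem provides a fixed point $\chi$. We write $J:=J^\chi$ and $\psi:=\chi\1_E$. Then $J\ge\psi$ on $\partial G\cup\partial D\cup E$ at \emph{all} times, and the compact set
\[
\Sigma:=\{(t,x)\in I'\times E;\ J(t,x)=\chi(x)\}
\]
projects onto $E$.

{\bf Step 3:} We show that $\Sigma$ is not polar. The function $v:=\partial_tJ$ is smooth near $\Sigma$ and vanishes on it. By \eqref{eq:J} it satisfies $\partial_tv+\frac12\Delta v=\partial_tL\neq0$ there. So at each point of $\Sigma$, either $dv\neq0$, or $\partial_iv=0\neq\partial_{ii}v$ for some $i$. Thus $\Sigma$ is covered by countably many smooth hypersurfaces.

Apply Sard's theorem to their projections on $\R^d$. We find that $\Sigma$ contains the graph of a smooth function $t=s(x)$ over a compact set $E'$ of positive measure. The potential $\int_{E'}p_{s(y)-t}(y-x)\,dy$ is bounded. Indeed, where $|y-x|$ is small compared with $|s(x)-t|$, the time argument is comparable to $s(x)-t$. Elsewhere it is at most $C|y-x|$, and the integrand is bounded. A set that carries a nonzero measure of bounded potential is not polar.

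{\bf Step 4:} Let $\mu$ have a smooth density supported in $Y\setminus E$, close to $E$. Let $\tau^*$ be optimal for the problem defining $J$, started from $\mu$ at time $0$. With positive probability the path stays in $Y\setminus E$ until after the beginning of $I$, and then hits $\Sigma$ without leaving $Y$. The time $\tau^*$ cannot stop along the way, so $\PP(T_\Sigma<\tau^*)>0$.

Let $\tau$ be $\tau^*$ or $\tau^*\wedge T_\Sigma$ according to a fair coin, and let $\nu$ be the law of $B_\tau$. Then $\tau$ is not natural. The measure $\nu$ is supported on $\partial G\cup\partial D\cup E$, so \ref{S0} and \ref{S2} hold.

The process $J(t,B_t)+\int_0^t(g-L)\,dr$ is a supermartingale up to $\tau_G$ and a martingale up to $\tau^*$. Every $\sigma\in\T(\mu,\nu)$ satisfies $\sigma\le\tau_G$, since $\overline G$ is convex and contains the support of $\nu$. Therefore
\[
\int\psi\,d\nu+g\,\E[\sigma]-\E\Big[\int_0^\sigma L(t,B_t)\,dt\Big]\le\int J(0,\cdot)\,d\mu ,
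\]
with equality for $\sigma=\tau$ because $J=\psi$ on $\Sigma$. The first two terms do not depend on $\sigma$. So $\tau$ minimizes \eqref{eq:P0}.
\end{proof}

\begin{remark}
In this construction analyticity served only to find the point $(t_0,x_0)$. Uniqueness thus fails for some marginals whenever $L$ is smooth and bounded and $\partial_tL$ has a nondegenerate zero in $(0,\infty)\times O$.
\end{remark}

\section{Natural Stopping Times, Switching and an Example}\label{sec:last}

\subsection{Removing the randomization}
The idea of reading a random number off an earlier part of the path is taken from \cite{BNS}. We apply it on infinitely many time intervals accumulating at zero, which makes the result exact. The laws of $B_\tau$ alone at natural stopping times were studied by Falkner \cite{Falkner}.

\begin{proof}[Proof of Theorem~\ref{thm:third} (1)]
Choose $\infty=t_0>t_1>t_2>\cdots$ tending to $0$, with $\sum_k\PP(\tau\le t_k)<\infty$. Given $\tau>t_k$ and $B_{t_k}$, the remaining time $\tau-t_k$ is a randomized stopping time of $B_{t_k+\cdot}$. We represent it as $\theta_k(u,B_{t_k+\cdot})$, where $u$ is an independent uniform variable and each $\theta_k(u,\cdot)$ is natural.

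Let $F_k(\cdot\,|\,y)$ be the distribution function of the first coordinate $B^1_{t_{k+1}}$, given $\tau>t_k$ and $B_{t_k}=y$. It is continuous, since $(B_{t_{k+1}},B_{t_k})$ has a density. Put
\[
u_k:=F_k\big(B^1_{t_{k+1}}\,\big|\,B_{t_k}\big),\qquad r_k:=t_k+\theta_k(u_k,B_{t_k+\cdot}).
\]
These are functions of the path. On $\{\tau>t_k\}$ the variable $u_k$ is uniform and independent of $B_{t_k}$. We say that the $k$-th clock rings, at time $r_k$, if $r_k\le t_{k-1}$.

Let $\sigma^m$ equal $\tau$ if $\tau\le t_m$, and the first ring among the clocks $m,m-1,\dots,1$ otherwise. We use downward induction on $k\le m$. Suppose the law of $(B_{t_{k+1}},B_{t_k})$ on $\{\sigma^m>t_k\}$ is the same as on $\{\tau>t_k\}$. Then the $k$-th clock reproduces the law of the path and of the stopping on $[t_k,t_{k-1}]$, which gives the same statement for $k-1$. Hence $\sigma^m$ has stopping measure $\rho$.

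If the $m$-th clock rings then $\sigma^m\le t_{m-1}$, so this event has probability at most $\PP(\tau\le t_{m-1})$. Therefore only finitely many clocks ring. The first ring $\sigma$ is a natural stopping time, and $\PP(\sigma\neq\sigma^m)\to0$. So $\sigma$ has stopping measure $\rho$ as well. For the last assertion, note that $\mu\wedge\nu=0$ forces $\tau>0$.
\end{proof}

\subsection{Lagrangians that are concave in time}
The argument begins with a three point version of the stop-go exchange of \cite{BCH}.

\begin{proof}[Proof of Theorem~\ref{thm:third} (2)]
Let $\tau_0$ and $\tau_1$ be optimal. Let $\tau$ be their fair mixture, with stopping measure $\rho=\rho_x(dt)\,\nu(x)\,dx$. Denote by $a(x)\le b(x)\le\infty$ the infimum and supremum of the support of $\rho_x$, with $a=b=0$ where $\nu=0$.

{\bf Step 1:} We claim that $\eta=0$ a.e.\ on $R:=\{a(x)<t<b(x)\}$. Otherwise there is a time $q$ such that $\eta(q,x)>0$ and $a(x)<q<b(x)$ for all $x$ in a set $K$ of positive measure. For $x\in K$, let $\sigma_x>0$ be the remaining randomized time, given $\tau>q$ and $B_q=x$. Put
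\[
g_x(t):=\E^{0,x}\Big[\int_0^{\sigma_x}L(t+r,B_r)\,dr\Big].
\]
Since $\varphi(t+r)$ is an affine function of $\varphi(t)$, the function $g_x$ is strictly concave in $\varphi(t)$.

By mixing two restrictions of $\rho_x$, one on each side of $q$, we obtain a probability $\theta_x\neq\delta_q$ with $\int\varphi\,d\theta_x=\varphi(q)$. After shrinking $K$, there is $\delta>0$ such that $2\delta\le\eta(q,x)$ and $2\delta\theta_x\le\nu(x)\rho_x$ for $x\in K$.

We modify $\tau$ as follows. A path that is running at $(q,x)$ with $x\in K$ is stopped with probability $\delta/\eta(q,x)$. At least half of $\rho$ is unaffected by this. From that half we take the mass $\delta\,\theta_x(dt)\1_K\,dx$ and let it run on for the time $\sigma_x$. The target is unchanged, and the cost changes by
\[
\delta\int_K\Big(\int g_x\,d\theta_x-g_x(q)\Big)dx<0,
\]
a contradiction.

{\bf Step 2:} For a path started at $(t,x)$, let
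\[
T:=\tau_O\wedge\inf\Big\{t'>t;\ \int_t^{t'}\1_R(r,B_r)\,dr>0\Big\},
\]
and let $H$ be the Markov kernel that gives the law of $(T,B_T)$. By Step 1, $\tau_0,\tau_1\le T$. The strong Markov property then shows that $\pi:=\rho_0-\rho_1$ satisfies $\pi H=0$.

We claim that, for almost every $x$, $T=t$ whenever $a(x)\le t<b(x)$. Let $N\subset O$ be the set of points $x$ at which $\{a\le a(x)\}$ has density zero. By symmetry,
\[
\int_N\big|\{y\in N;\ |y-x|<r,\ a(y)\le a(x)\}\big|\,dx\ge\frac12\int_N\big|\{y\in N;\ |y-x|<r\}\big|\,dx .
\]
Dividing by $r^d$ and letting $r\to0$ gives $|N|=0$. Let $x\notin N$ be a point of approximate continuity of $b$. For small $\delta$, the set $\{a\le t,\ b>t+\delta\}$ has positive upper density at $x$. By Blumenthal's law the path spends positive time in it immediately, which proves the claim.

{\bf Step 3:} Write $\pi=\pi'+\pi''$, where $\pi''$ is the part carried by $\{t=b(x)\}$. By Step 2, $\pi'H=\pi'$, and so $\pi'+\pi''H=0$. Let $\lambda$ be the spatial marginal of $\pi''$. That of $\pi'$ is $-\lambda$, since $\rho_0$ and $\rho_1$ have the same spatial marginal. Thus $\lambda P=\lambda$, where $P(x,\cdot)$ is the law of $B_T$ started from $(b(x),x)$.

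It follows that $|\lambda|\le|\lambda|P$, with equality because the masses agree. Integrating $|x|^2$, we see that $T=b(x)$ almost surely for $|\lambda|$-a.e.\ $x$. Hence $\pi''H=\pi''$, and $\pi=\pi H=0$.
\end{proof}

\subsection{An example with no optimal barrier}\label{sec:example}
Let $D$ be a small open ball in $O$, and let $\chi\ge0$ be smooth and positive exactly on $D$. Let $\theta(t):=(t-1)^2/(1+t^2)$. By It\^o's formula, the Lagrangian $L:=\theta'\chi+\frac12\theta\Delta\chi$ has cost $\E[\theta(\tau)\chi(B_\tau)]$, up to a constant.

Let $\mu$ have a smooth density supported in $D$. Let $q$ be the density at time $1$ of the Brownian motion killed on $\partial D$. Choose a closed ball $D'\subset D$ disjoint from the support of $\mu$. At time $1$, stop with probability $\frac12$ the paths that are in $D'$ and have not yet left $D$. Stop all the other paths when they exit a ball concentric with $D$, whose radius is uniform between two and three times that of $D$. The resulting law $\nu$ has a bounded density, equal to $\frac12q\1_{D'}$ on $D$, and the cost is zero.

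Any minimizer must therefore stop in $D$ only at time $1$. A barrier time with this property produces, at almost every point of $D$, a density that is either $0$ or at least $q$. So no barrier time is optimal. Nevertheless barrier times reach the optimal value in the limit, by Theorem~\ref{thm:main}, and a natural stopping time attains it, by Theorem~\ref{thm:third}.

\begin{thebibliography}{99}

\bibitem{Amb} L. Ambrosio. Lecture notes on optimal transport problems. In \emph{Mathematical Aspects of Evolving Interfaces}, Lecture Notes in Math. 1812. Springer, 2003.

\bibitem{BC} J. R. Baxter and R. V. Chacon. Compactness of stopping times. \emph{Z. Wahrsch. Verw. Gebiete}, 40, 1977.

\bibitem{BCH} M. Beiglb\"ock, A. M. G. Cox, and M. Huesmann. Optimal transport and Skorokhod embedding. \emph{Invent. Math.}, 208:327--400, 2017.

\bibitem{BNS} M. Beiglb\"ock, M. Nutz, and F. Stebegg. Fine properties of the optimal Skorokhod embedding problem. \emph{J. Eur. Math. Soc.}, 24, 2022.

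\bibitem{Chacon} R. M. Chacon. \emph{Barrier stopping times and the filling scheme}. PhD thesis, University of Washington, 1985.

\bibitem{CK} A. M. G. Cox and S. M. Kinsley. Robust hedging of options on a leveraged exchange traded fund. \emph{Ann. Appl. Probab.}, 29, 2019.

\bibitem{EKM} M. Engelstein, I. Kim, and S. Munoz. Regularity of the free boundary for the supercooled Stefan problem in arbitrary dimensions. arXiv:2512.10136.

\bibitem{Falkner} N. Falkner. The distribution of Brownian motion in $\R^n$ at a natural stopping time. \emph{Adv. Math.}, 40, 1981.

\bibitem{GOZ} P. Gassiat, H. Oberhauser, and C. Z. Zou. A free boundary characterisation of the Root barrier for Markov processes. \emph{Probab. Theory Related Fields}, 180, 2021.

\bibitem{GKP} N. Ghoussoub, Y.-H. Kim, and A. Z. Palmer. PDE methods for optimal Skorokhod embeddings. \emph{Calc. Var. Partial Differential Equations}, 58, 2019. arXiv:1807.10347.

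\bibitem{GKP2} N. Ghoussoub, Y.-H. Kim, and A. Z. Palmer. A solution to the Monge transport problem for Brownian martingales. \emph{Ann. Probab.}, 49:877--907, 2021.

\bibitem{JM} J. Jacod and J. M\'emin. Sur un type de convergence interm\'ediaire entre la convergence en loi et la convergence en probabilit\'e. In \emph{S\'eminaire de Probabilit\'es XV}, Lecture Notes in Math. 850. Springer, 1981.

\bibitem{Mane} R. Ma\~n\'e. Generic properties and problems of minimizing measures of Lagrangian systems. \emph{Nonlinearity}, 9, 1996.

\bibitem{Phelps} R. R. Phelps. \emph{Convex Functions, Monotone Operators and Differentiability}. Lecture Notes in Math. 1364. Springer, second edition, 1993.

\bibitem{Pra} A. Pratelli. On the equality between Monge's infimum and Kantorovich's minimum in optimal mass transportation. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.}, 43, 2007.

\bibitem{Root} D. H. Root. The existence of certain stopping times on Brownian motion. \emph{Ann. Math. Statist.}, 40, 1969.

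\bibitem{Rost} H. Rost. The stopping distributions of a Markov process. \emph{Invent. Math.}, 14, 1971.

\bibitem{Tso} K. Tso. On an Aleksandrov--Bakel'man type maximum principle for second-order parabolic equations. \emph{Comm. Partial Differential Equations}, 10, 1985.

\end{thebibliography}

\end{document}
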